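\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\map}{\dashrightarrow}
\newcommand{\simq}{\sim_{\q}}
\newcommand{\ex}{\operatorname{Ex}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}

\begin{document}

\title[Criteria for semi-log-canonical minimal models]{Existence criteria for minimal models of semi-log-canonical pairs}
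\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the minimal model program of a log canonical pair to restrict to a log canonical center, and for the program of the normalization of a semi-log-canonical pair to descend. A limit of the second condition decides whether a minimal model descends up to crepant equivalence. We also find all the ways in which a boundary divisor can change in one step.
\end{abstract}

\maketitle

A semi-log-canonical (slc) pair is obtained from a log canonical (lc) pair by gluing part of the reduced boundary to itself. One would like to run the minimal model program (MMP) on the normalization and glue again after each step. This can fail already for surfaces \cite{Kol11}, \cite[5.4]{Fuj14}.

Ambro and Koll\'ar proved that it succeeds if the exceptional locus contains no log center lying on the conductor \cite[Theorems 7 and 9]{AK}. Hashizume applied their theorem in \cite{Has20, Has21}, and related gluing arguments appear in \cite{OX, MZ}. Landi recently extended it to analytic spaces. He also showed that certain stable models of semi-dlt pairs extend from an open subset of the base, provided that this subset meets the images of all log centers on the conductor \cite{Lan1, Lan2}. These are sufficient conditions, which keep the log centers away from the locus where the gluing is in doubt.

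Here we find the exact condition. Log centers may lie in the exceptional locus, and components of the conductor may be contracted. What matters is {\it how much of the different remains after the base locus is subtracted from it.} Theorems \ref{A} and \ref{B} are the criteria for the MMP, Theorem \ref{C} treats minimal models, and Theorem \ref{D} gives examples showing that the criteria are sharp.

\begin{notation}\label{not}
Our terminology is that of \cite{KM, Kol13}. The base $S$ is essentially of finite type over a field of characteristic 0. The words ample, nef, big and semiample are relative to $S$ unless another base is named. Pairs are pure dimensional, possibly disconnected, and have rational coefficients. A {\it log center} is the center of a divisor with negative discrepancy.

Let $(X,\Theta)$ be projective over $S$, let $H$ be ample and put $L_t:=K_X+\Theta+tH$. We write
$$
\phi^i:(X^{i-1},\Theta^{i-1})\map (X^i,\Theta^i),\qquad i=1,\dots,m,
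$$
for the first $m$ steps of the MMP with scaling of $H$ (Definition \ref{step}), and $\Phi^i:=\phi^i\circ\cdots\circ\phi^1$. The steps come with rational numbers $t_1>\cdots>t_{m+1}\geq 0$ such that the transform $L^i_t$ of $L_t$ on $X^i$ is ample for $t_{i+1}<t<t_i$; here $t_0:=\infty$. Fix arbitrary rational numbers $s_i\in(t_{i+1},t_i)$.

For an slc pair $(X,\Delta)$, let $\pi:(\bar X,\bar\Theta)\to(X,\Delta)$ be the normalization, where $\bar\Theta=\bar D+\bar\Delta$ and $\bar D$ is the conductor. The normalization $\bar D^n$ of $\bar D$ carries an involution $\tau$ preserving $\diff_{\bar D^n}\bar\Delta$. The fibers of $\pi$ are the classes of the equivalence relation generated by $\tau$ \cite[Chap.5]{Kol13}. We put bars on the objects belonging to the MMP of $(\bar X,\bar\Theta)$ with scaling of $\pi^*H$. Section rings $R(X,L)$ are taken over $S$, in degrees that are multiples of a sufficiently divisible integer.
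\end{notation}

\begin{ques}\label{q}
The following are \cite[Questions 1 and 3]{AK}, except that $W$ need not be a divisor.
\begin{enumerate}
\item Let $(X,\Theta)$ be lc and $W\not\subset\ex(\Phi^m)$ an lc center. Let $\bar W^i$ be the normalization of its birational transform on $X^i$. Are the maps $\phi^i_W:\bar W^{i-1}\map\bar W^i$ the steps of the MMP of $\bar W:=\bar W^0$ with scaling of $H|_{\bar W}$?
\item Let $(X,\Delta)$ be slc. Do the steps $\bar\phi^1,\dots,\bar\phi^m$ {\it descend}, that is, are they the normalizations of steps of an MMP of $(X,\Delta)$ with scaling of $H$?
\end{enumerate}
\end{ques}

Negative examples are given in \cite[Examples 4--5]{AK}. In the next one, gluing is impossible even though the two branches of the double locus end up crepant birational to each other.

\begin{exmp}\label{ex}
Let $C$ be a smooth projective curve of genus $\geq 2$ and $c\in C$. Put $T_1:=\p^1\times C$ and $\Sigma_1:=\{0,\infty\}\times C$. The elementary transformation at $(0,c)$ is a crepant map $(T_1,\Sigma_1)\map(T_2,\Sigma_2)$. Let $\ell_j\subset T_j$ be the fiber over $c$. Set
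$$
(M_j,\Theta_j):=\bigl(\p^1\times T_j,\ \{0,\infty\}\times T_j+\p^1\times\Sigma_j\bigr),
$$
and identify $T_j$ with $\{0\}\times T_j$. Then $K_{M_j}+\Theta_j$ is the pull-back of $K_C$.

To get $X_2$, blow up $\ell_2\subset M_2$. To get $X_1$, blow up the point $(0,c)\in T_1\subset M_1$ and flop the transform of $\ell_1$, which is an extremal curve with normal bundle $\cO(-1)^{2}$. In both cases the exceptional divisor $F_j$ has discrepancy 0. Give $X_j$ the boundary $\Theta_j+F_j$. This is a simple normal crossing pair, as the construction is toric locally over $C$, and $(M_j,\Theta_j)$ is a minimal model of it.

On both $X_j$ the transform of $T_j$ is $T_2$, with different $\Sigma_2+\ell_2$. Glue them along $T_2$ to get an slc pair $(X,\Delta)$. It is projective: since $\operatorname{Pic}(T_2)/\operatorname{Pic}(C)={\mathbb Z}$, there are line bundles on the $X_j$ that are ample over $C$ and agree on $T_2$.

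Let $X_j\map X'_j$ be a birational contraction to a projective weak lc model. Then $X'_j$ is crepant to $M_j$, so it maps to $C$ and $F_j$ is contracted. Thus $M_j\map X'_j$ is a birational contraction over $C$. It is an isomorphism, because every divisor on $M_j$ that is big over $C$ is ample over $C$. But $M_1$ and $M_2$ cannot be glued, since $T_1\map T_2$ is not regular. So $(X,\Delta)$ has no projective minimal model in the usual sense.
\end{exmp}

\begin{defn}[Mobile different]\label{mob}
Let $W$ be an lc center of an lc pair $(X,\Theta)$, and $E$ a divisor over $\bar W$. If $W$ is a divisor, set
$$
b(E):=-a\bigl(E,\bar W,\diff_{\bar W}(\Theta-W)\bigr).
$$
In general, fix a divisor $V$ with center $W$ and discrepancy $-1$ on a log resolution. By adjunction, the pull-back of $K_X+\Theta$ restricts to $K_V+B_V$. Set
$$
b(E):=\sup\nolimits_F\ -a(F,V,B_V)/e_F,
$$
where $F$ runs through the divisors over $V$ such that $\ord_F$ restricts to $e_F\ord_E$ on $W$, with $e_F>0$. For a divisor $W$ the two definitions agree. If $b(E)>0$ then, by adjunction, the center of $E$ on $X$ is a log center of $(X,\Theta)$.

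Replace $S$ by an affine open set meeting the image of the center of $E$. For rational $t\geq 0$ put
\begin{align*}
\sigma^X_t(E)&:=\inf\bigl\{\tfrac1k\ord_E(u|_{\bar W}) : u\in H^0(X,kL_t)\bigr\},\\
\sigma^W_t(E)&:=\inf\bigl\{\tfrac1k\ord_E(v) : v\in H^0(\bar W,kL_t|_{\bar W})\bigr\},
\end{align*}
where $k>0$ runs through sufficiently divisible integers and $\ord_E0=\infty$. The {\it mobile different} is the function
$$
\theta^X_t(E):=\max\{0,\ b(E)-\sigma^X_t(E)\}.
$$
We define $\theta^W_t$ in the same way from $\sigma^W_t$. For an slc pair, $\sigma_t$ and $\theta_t$ denote $\sigma^{\bar X}_t$ and $\theta^{\bar X}_t$, taken on all components of $\bar D^n$.

For a divisor $W$, this truncation comes from the work of Hacon and M$^{\rm c}$Kernan on restricted algebras \cite{HM}. In the above form it appears in \cite[Sec.2]{Amb}.
\end{defn}

\begin{thm}\label{A}
In the situation of Question \ref{q}.1, the following are equivalent.
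\begin{enumerate}
\item The maps $\phi^i_W$ are the steps of the MMP of $\bar W$ with scaling of $H|_{\bar W}$.
\item $\sigma^X_t=\sigma^W_t$ for every rational $t>t_{m+1}$.
\item $\theta^X_{s_i}=\theta^W_{s_i}$ for $i=1,\dots,m$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
In the situation of Question \ref{q}.2, the following are equivalent.
\begin{enumerate}
\item The steps $\bar\phi^1,\dots,\bar\phi^m$ descend.
\item $\sigma_t$ is $\tau$-invariant for every rational $t>t_{m+1}$.
\item $\theta_{s_i}$ is $\tau$-invariant for $i=1,\dots,m$.
\item $R(X,K_X+\Delta+s_iH)$ is finitely generated for $i=1,\dots,m$.
\end{enumerate}
If they hold, then $X\map X^m$ is an open embedding on $X\setminus\pi(\ex\bar\Phi^m)$.
\end{thm}

\begin{rem}\label{r}
In both theorems, (3) involves only divisors with $b(E)>0$. There are finitely many of these if $W$ is a divisor with klt different, respectively if $(\bar D^n,\diff\bar\Delta)$ is klt. We note some special cases.

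(\ref{r}.1) Suppose that the exceptional locus contains no log center lying on $W$, respectively on $\bar D$. Then the orders $\sigma$ vanish whenever $b(E)>0$, so the mobile differents all equal $\max\{0,b\}$ and (3) holds. This gives \cite[Theorems 7 and 9]{AK}, and extends the first to lc centers of any codimension.

(\ref{r}.2) If $(\bar D^n,\diff\bar\Delta)$ has no log centers then the steps always descend, even if they contract components of $\bar D$. More generally, they descend as soon as they do so over an open subset of $S$ that meets the image of every log center of $(\bar D^n,\diff\bar\Delta)$. Compare \cite[Theorem 1.1]{Lan2}.

(\ref{r}.3) If $X\to Z$ is a birational contraction and $-(K_X+\Delta)$ is ample over $Z$, we can take $S=Z$ and $H=-(K_X+\Delta)$. So Theorem \ref{B} decides the existence of every slc flip.

(\ref{r}.4) If a divisor $W$ is contracted by $\phi^i$, then Theorem \ref{A} applies to the first $i-1$ steps. When its conditions hold, the $i$th step induces the Fano contraction that ends the MMP of $\bar W$.
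\end{rem}

In the next four statements, and in their proofs, all schemes are quasi-projective over ${\mathbb C}$.

\begin{defn}\label{cmm}
Let $(X,\Delta)$ be slc and projective over $S$, and assume that $(\bar X,\bar\Theta)$ has a minimal model. Then its MMP with scaling ends with a minimal model $(\bar X^m,\bar\Theta^m)$, and $t_{m+1}=0$; see Paragraph \ref{term}. Set $\theta_+:=\lim_{t\to0^+}\theta_t$. By (\ref{pfC}.1) below, this limit exists and is independent of $H$.

A {\it crepant minimal model} of $(X,\Delta)$ is an slc pair $(X^*,\Delta^*)$, projective over $S$, with a birational map $\psi:X\map X^*$ over $S$ such that
\begin{enumerate}
\item the induced map from $(\bar X^m,\bar\Theta^m)$ to the normalization of $(X^*,\Delta^*)$ is crepant, so $K_{X^*}+\Delta^*$ is nef, and
\item $\psi$ is a local isomorphism at the generic point of $\pi(D_j)$ for every component $D_j\subset\bar D$ that is not contracted by $\bar\Phi^m$.
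\end{enumerate}
Unlike for a usual minimal model, $\psi$ may extract divisors, and it may lower the coefficient of a divisor instead of contracting it.
\end{defn}

\begin{thm}\label{C}
Let $(X,\Delta)$ be an slc pair, projective over $S$, whose normalization has a minimal model. Then $(X,\Delta)$ has a crepant minimal model iff $\theta_+$ is $\tau$-invariant.

In this case one can choose $\psi$ to be an open embedding on $U:=X\setminus\pi(\ex\bar\Phi^m)$, such that $\psi(U)$ meets every lc center, and such that $a(G,X,\Delta)<0$ for every divisor $G\subset X^*\setminus\psi(U)$.
\end{thm}

The word crepant cannot be dropped. In Example \ref{ex}, $\theta_+$ is $\tau$-invariant and there is no usual minimal model. Two copies of $X_2$ glued along $T_2$ give the same different and the same $\theta_+$, and they do have one.

\begin{cor}\label{fg}
Assume in addition that $K_{\bar X^m}+\bar\Theta^m$ is semiample. If $\theta_+$ is $\tau$-invariant then $R(X,K_X+\Delta)$ is finitely generated. The converse holds if $K_X+\Delta$ is big on every irreducible component.
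\end{cor}

For projective lc pairs with pseudo-effective log canonical class, minimal models and abundance have been announced in all dimensions \cite{OA1, OA2}. We keep them as hypotheses and do not use these preprints.

By \cite[Lemma 16]{AK}, an MMP step induces a {\it sub-MMP step} on each reduced boundary component that it does not contract. After Stein factorization, this is a diagram of irreducible lc pairs
$$
(V,B)\stackrel{g}{\longrightarrow}T\stackrel{g'}{\longleftarrow}(V',B'),
$$
where $T$ is normal, $g$ and $g'$ are projective and birational, $-(K_V+B)$ is $g$-ample, $K_{V'}+B'$ is $g'$-ample and $g'_*B'\leq g_*B$. There is no further constraint.

\begin{thm}\label{D}
Every such sub-MMP step is the restriction to $D$ of an MMP step of lc pairs $(X,D+\Delta)\map(X',D'+\Delta')$.
\end{thm}

As a consequence we get the weakest hypothesis for \cite[Theorem 7]{AK}, in one step, that refers only to the position of the exceptional locus. We also see that no divisor can be left out of Theorem \ref{B}.3.

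\begin{cor}\label{sharp}
{\rm(1)} Let $g:(V,B)\to T$ be as above and $(V^+,B^+)$ its MMP step over $T$. Let $T_0\subsetneq T$ be a closed set containing $g(\ex g)$. Consider the MMP steps $\phi$ of lc pairs $(X,D+\Delta)$ such that $(D^n,\diff\Delta)=(V,B)$, the induced contraction of $V$ is $g$, and the preimage of $\ex\phi$ in $V$ lies over $T_0$. They all restrict to MMP steps iff no log center of $(V^+,B^+)$ lies over $T_0$.

{\rm(2)} Let $(V,B)$ be an irreducible $\q$-factorial klt pair and $E_0$ a divisor with $a(E_0,V,B)<0$. There is an slc pair with two components that meet along $V$ with different $B$, and an MMP step of its normalization, such that for $t_2<t<t_1$ the two mobile differents $\theta_t$ on $V$ differ at $E_0$ and nowhere else.
\end{cor}

We turn to the proofs, beginning with the precise meaning of a step.

\begin{defn}[MMP steps]\label{step}
An {\it MMP step} of slc pairs is a birational map $\phi:X\map X'$ over $Z$ in a diagram
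$$
(X,\Theta)\stackrel{f}{\longrightarrow}Z\stackrel{f'}{\longleftarrow}(X',\Theta')
$$
such that
\begin{enumerate}
\item $f,f'$ are projective and generically finite, and $f'$ contracts no divisor,
\item $-(K_X+\Theta)$ is $f$-ample and $K_{X'}+\Theta'$ is $f'$-ample, and
\item $\phi^{-1}$ is a local isomorphism of pairs at every codimension 1 point of $X'$.
\end{enumerate}
Isomorphisms are allowed. For lc pairs this is \cite[Definition 11]{AK}, and we then always take $Z$ normal and $f,f'$ birational. For slc pairs we also allow $\phi$ to contract components of the double locus.

Steps $\phi^i$, with contractions $f^i:X^{i-1}\to Z^i$, form an {\it MMP with scaling of $H$} if the following hold. The transforms $H^i$ are $\q$-Cartier, $L^i_t$ is ample for $t_{i+1}<t<t_i$, and $L^{i-1}_{t_i}$ and $L^i_{t_i}$ are pull-backs of the same ample $\q$-divisor on $Z^i$.

In Question \ref{q}.1, represent $L_0$ by a $\q$-divisor whose support does not contain $W$. All the ampleness conditions pass to the $\bar W^i$. So $\phi^i_W$ is a step of the MMP of $\bar W$, for the divisor $(K_X+\Theta)|_{\bar W}$, when
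\begin{enumerate}\setcounter{enumi}{3}
\item $\bar W^i\to Z^i$ contracts no divisor and $(\phi^i_W)_*(L^{i-1}_0|_{\bar W^{i-1}})=L^i_0|_{\bar W^i}$.
\end{enumerate}
If $W$ is a divisor, the last equality says that the different is mapped to the different.
\end{defn}

\begin{say}[Negative parts]\label{neg}
Let $(X,\Theta)$ be lc. Let $Y$ be the normalized graph of $(\Phi^1,\dots,\Phi^i)$, with projections $p_j:Y\to X^j$. For $j\leq i$ put
$$
N^j:=p_{j-1}^*L^{j-1}_0-p_j^*L^j_0.
$$
By \cite[3.38--39]{KM} or \cite[Lemmas 14 and 21]{AK}, $N^j$ is effective, its support is the preimage of $f^j(\ex f^j)$, and $\ex\phi^j=\ex f^j$. Moreover $\supp\sum_{j\leq i}N^j=p_0^{-1}(\ex\Phi^i)$. Thus discrepancies never decrease, and that of a divisor increases iff its center lies in the exceptional locus.

The difference $p_{j-1}^*L^{j-1}_t-p_j^*L^j_t$ is affine linear in $t$ and vanishes at $t_j$. Hence
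$$
p_0^*L_t=p_i^*L^i_t+N_{i,t},\qquad N_{i,t}:=\textstyle\sum_{j\leq i}(1-t/t_j)N^j.
\eqno{(\ref{neg}.1)}
$$
For $0\leq t<t_i$, the divisor $N_{i,t}$ is effective and $p_i$-exceptional, with support $p_0^{-1}(\ex\Phi^i)$. So $H^0(X,kL_t)=H^0(X^i,kL^i_t)$.

If $W\not\subset\ex\Phi^i$, let $\tilde W$ be a resolution of its birational transform on $Y$, with maps $q_j:\tilde W\to\bar W^j$. Set $n^j(E):=\ord_E(N^j|_{\tilde W})\geq0$. Suppose that $t<t_i$ and $L^i_t$ is semiample, which holds if $t\geq t_{i+1}$ and $t>t_{m+1}$. Then
$$
\sigma^X_t(E)=
\begin{cases}
\sum_{j\leq i}(1-t/t_j)\,n^j(E)&\mbox{if } W\not\subset\ex\Phi^i,\\
\infty&\mbox{if } W\subset\ex\Phi^i.
\end{cases}
\eqno{(\ref{neg}.2)}
$$
If $W$ is a divisor not contained in $\ex\Phi^i$, adjunction gives
$$
b(E)-\textstyle\sum_{j\leq i}n^j(E)=-a(E,\bar W^i,\diff).
\eqno{(\ref{neg}.3)}
$$
\end{say}

The next lemma explains why truncating at $b$ loses no information.

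\begin{lem}\label{bound}
If $W\not\subset\ex\Phi^i$ and $G$ is a prime divisor on $\bar W^i$, then $\sum_{j\leq i}n^j(G)\leq b(G)$.
\end{lem}

Proof. If $W$ is a divisor, this follows from (\ref{neg}.3), since the different is effective.

In general, $V$ has discrepancy $-1$ for $(X^i,\Theta^i)$. So it appears as a divisor on a crepant model of $(X^i,\Theta^i)$ with effective boundary \cite[1.38]{Kol13}. The normalization of this divisor maps onto $\bar W^i$, hence contains a prime divisor $F$ dominating $G$. The coefficient of $F$ in the different is
$$
-a(F,V,B_V)-e_F\textstyle\sum_{j\leq i}n^j(G),
$$
and it is nonnegative. \qed

\begin{say}[Proof of Theorem \ref{A}]\label{pfA}
First we check that
$$
\mbox{$\phi^i_W$ is an MMP step iff $n^i(G)=0$ for every prime divisor $G\subset\bar W^i$.}
\eqno{(\ref{pfA}.1)}
$$
If $G$ is contracted over $Z^i$, then it lies over $f^i(\ex f^i)$, so $n^i(G)>0$. Otherwise $G$ is also a divisor on $\bar W^{i-1}$, and $n^i(G)$ is the difference of its coefficients in $L^{i-1}_0|_{\bar W^{i-1}}$ and $L^i_0|_{\bar W^i}$. This proves (\ref{pfA}.1).

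Assume (1). Take $t>t_{m+1}$ and choose $i$ with $t_{i+1}\leq t<t_i$. A prime divisor $G\subset\bar W^i$ is a divisor on every $\bar W^j$ with $j\leq i$, so $n^j(G)=0$ for these $j$. Thus $N_{i,t}|_{\tilde W}$ is effective and $q_i$-exceptional, and every section of $kL_t|_{\bar W}$ comes from the semiample divisor $kL^i_t|_{\bar W^i}$. Hence $\sigma^W_t$ is also given by (\ref{neg}.2). This proves (2), which clearly implies (3).

Assume that (1) fails, so $n^i(G)>0$ for some $i$ and some $G\subset\bar W^i$. We may take $S$ affine. Put $s:=s_i$, $M:=N_{i,s}|_{\tilde W}$ and $A:=L^i_s|_{\bar W^i}$. By (\ref{neg}.2) and Lemma \ref{bound},
$$
0<\ord_GM=\sigma^X_s(G)\leq b(G).
$$
Choose $r>0$ with $rM$ Cartier. As $A$ is ample, $(q_i)_*\cO(rM)\otimes\cO(kA)$ is globally generated for large and divisible $k$. So $kq_i^*A+rM$ has a section that does not vanish along $G$. Multiplying by the equation of $(k-r)M$ gives a section of $kL_s|_{\bar W}$ of order $(k-r)\ord_GM$ along $G$. Therefore $\sigma^W_s(G)<\sigma^X_s(G)\leq b(G)$, so $\theta^W_s(G)>\theta^X_s(G)$ and (3) fails. \qed
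\end{say}

For Theorem \ref{B} we need to recover a divisor $\Gamma$ from its positive part $\Gamma^+$. The argument is modeled on the proof that minimal models are crepant to each other. A similar role is played in \cite{Lan1} by \cite[11.40]{Kol23}.

\begin{lem}\label{rigid}
Let $V$ be normal and projective over $T$, and $\tau$ a birational involution of $V$ over $T$. Let $q:\tilde V\to V$ be a projective resolution on which $\tau$ is regular. Let $P$ be a $\q$-Cartier divisor on $V$ that is nef over $T$, and $\Gamma$ a $\q$-divisor on $\tilde V$. Assume that
\begin{enumerate}
\item $q_*\Gamma$ is effective,
\item the $\q$-linear equivalence class of $q^*P-\Gamma$ is $\tau$-invariant, and
\item $\Gamma^+$ is $\tau$-invariant.
\end{enumerate}
Then $\Gamma$ is $\tau$-invariant. If $P$ is ample over $T$, then $\tau$ is regular on $V$.
\end{lem}

Proof. By (2), $\tau^*\Gamma-\Gamma\simq\tau^*q^*P-q^*P$ is $q$-nef. By (1) and (3),
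$$
q_*\Gamma=q_*\Gamma^+=q_*\tau^*\Gamma^+\geq q_*\tau^*\Gamma.
$$
The negativity lemma \cite[3.39]{KM} gives $\Gamma\geq\tau^*\Gamma$. Applying $\tau^*$ gives the opposite inequality. It follows that $q^*P\simq\tau^*q^*P$. If $P$ is ample, then $q$ and $q\circ\tau$ contract the same curves, so $\tau$ is regular on $V$. \qed

\medskip

We use Koll\'ar's gluing theory in the following form, as in \cite{OX} and in the proof of \cite[Theorem 9]{AK}.

\begin{lem}\label{glue}
Let $(Y,D_Y+\Delta_Y)$ be an lc pair, projective over $Z$, with $K_Y+D_Y+\Delta_Y$ ample over $Z$. Let $\tau$ be an involution of $(D_Y^n,\diff\Delta_Y)$ over $Z$. Let $Z^0\subset Z$ be an open set whose preimage in $Y$ is dense and meets every lc center.

Assume that over $Z^0$ these data are the normalization, conductor and involution of an slc pair. Then that pair extends to an slc pair, projective over $Z$, with the given normalization, conductor and involution.
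\end{lem}

Proof. The relation generated by $\tau$ is pro-finite and respects the stratification by lc centers \cite[Chap.5]{Kol13}. It is finite over $Z^0$, and no stratum lies over $Z\setminus Z^0$. So it is finite by \cite[9.55]{Kol13}. The geometric quotient exists by \cite[9.21]{Kol13}, is slc by \cite[5.38]{Kol13}, and is the given pair over $Z^0$ by \cite[5.3]{Kol13}. It is proper over $Z$ with relatively ample log canonical class, hence projective. \qed

\begin{say}[Proof of Theorem \ref{B}]\label{pfB}
{\it (1) implies (2).} The map $X^j\map X$ is a local isomorphism at the generic points of the double locus of $X^j$. So $\tau$ permutes the components of $\bar D^n$ that survive on $\bar X^j$. On these it agrees birationally with the involution of $(\bar D^j)^n$, which preserves the different. By (\ref{neg}.3) each $n^j$ is $\tau$-invariant, and (2) follows from (\ref{neg}.2).

{\it (2) implies (3),} since $b$ is $\tau$-invariant.

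{\it (3) implies (1).} Assume that $(X^{i-1},\Delta^{i-1})$ has been constructed. The divisor $L^{i-1}_{t_i}$ is nef. For $t_i<t<t_{i-1}$, the divisor
$$
\tfrac{t}{t-t_i}L^{i-1}_{t_i}-(K_{X^{i-1}}+\Delta^{i-1})=\tfrac{t_i}{t-t_i}L^{i-1}_t
$$
is ample. These are the hypotheses of the slc base point free theorem \cite[1.15]{Fuj14}, which applies after spreading out and changing the ground field. So $L^{i-1}_{t_i}\simq f^*A$, where $f:X^{i-1}\to Z$ satisfies $f_*\cO=\cO_Z$ and $A$ is ample. The contraction $\bar f^i$ is the Stein factorization of $\bar X^{i-1}\to Z$. Hence $\bar X^i$ maps to $Z$, with relatively ample log canonical class.

A component of $\bar D^{i-1}$ is contracted by $\bar\phi^i$ iff its image in $Z$ has smaller dimension. This condition is $\tau$-invariant. So $\tau$ is a birational involution of $V:=(\bar D^i)^n$ over $Z$. Let $q:\tilde V\to V$ be an equivariant resolution that maps to the graph in Paragraph \ref{neg}. Put
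$$
\tilde B:=\textstyle\sum_{E\subset\tilde V}b(E)E,\qquad
\Gamma:=\tilde B-N_{i,s_i}|_{\tilde V},\qquad P:=\bar L^i_{s_i}|_V.
$$
Then $q_*\Gamma\geq0$ by Lemma \ref{bound}. The class $q^*P-\Gamma\simq K_{\tilde V}+s_iH|_{\tilde V}$ is invariant, because $H$ comes from $X$. The coefficients of $\Gamma^+$ are the values of $\theta_{s_i}$. So Lemma \ref{rigid} applies over $S$: the involution $\tau$ is regular on $V$, and $N_{i,s_i}|_{\tilde V}$ is invariant. The $n^j$ with $j<i$ are invariant by the first part of the proof, and $s_i<t_i$, so $n^i$ is invariant too. By (\ref{neg}.3), $\tau$ preserves the different on $V$.

The preimage of $\ex\bar\phi^i$ in $(\bar D^{i-1})^n$ consists of the contracted components and the image of $\supp N^i|_{\tilde V}$. It is therefore $\tau$-invariant, so $\ex\bar\phi^i$ is a union of fibers of $\bar X^{i-1}\to X^{i-1}$.

Let $Z^0\subset Z$ be the complement of the image of $\ex\bar\phi^i$. Over $Z^0$ the map $f$ is finite, hence an isomorphism. The other fibers of $f$ are connected and positive dimensional, so they are covered by images of curves in $\ex\bar\phi^i$. It follows that the preimage of $Z\setminus Z^0$ in $\bar X^{i-1}$ is exactly $\ex\bar\phi^i$. So $\bar\phi^i$ strictly increases the discrepancy of every divisor lying over $Z\setminus Z^0$. In particular, no lc center of $\bar X^i$ and no divisor on $\bar X^i$ lies over $Z\setminus Z^0$.

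Lemma \ref{glue} now gives an slc pair $f':(X^i,\Delta^i)\to Z$ that agrees with $X^{i-1}$ over $Z^0$, and (\ref{step}.1--3) hold. The transform of $H$ satisfies $t_iH^i\simq f'^*A-(K_{X^i}+\Delta^i)$, so it is $\q$-Cartier. The ampleness conditions can be checked on the normalization. This completes the induction. Each step is an isomorphism away from the image of $\ex\bar\phi^i$, which gives the last assertion of the theorem.

{\it (1) implies (4).} Take $S$ affine and put $s:=s_i$. Since $X$ is $S_2$, a section of $k\bar L_s$ descends to $X$ iff it does so at the generic points of the double locus. The same holds on $X^i$. For $k>0$, every section of $k\bar L_s$ vanishes on the components of $\bar D$ contracted by $\bar\Phi^i$. These form a $\tau$-invariant set, so they impose no condition. At the other generic points of the double locus, $X$ and $X^i$ are isomorphic. Thus $R(X,L_s)$ and $R(X^i,L^i_s)$ agree in positive degrees, and $L^i_s$ is ample.

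{\it (4) implies (3).} Take $S$ affine and put $s:=s_i$, $R:=R(X,L_s)$ and $\bar R:=R(\bar X,\bar L_s)$. As $\bar L_s$ is big, some homogeneous nonzerodivisor $u\in\bar R$ vanishes on the conductor. Then $u\bar R\subset R$. Since $R$ is Noetherian, $\bar R$ is a finite $R$-module. So each $v\in\bar R_k$ satisfies an equation
$$
v^d+r_1v^{d-1}+\cdots+r_d=0,\qquad r_j\in R_{jk}.
$$
Restricting to $\bar D^n$ gives $\frac1k\ord_Ev\geq\min_j\frac1{jk}\ord_Er_j$. Thus $\sigma_s$ can be computed from sections on $X$ alone. Their restrictions to $\bar D^n$ are $\tau$-invariant, hence so are $\sigma_s$ and $\theta_s$. \qed
\end{say}

\begin{say}[Termination on the normalization]\label{term}
Let $(X,\Theta)$ be an lc pair that has a weak lc model. We recall why the MMP with scaling of Definition \ref{step} exists and terminates; compare \cite[Sec.4]{Has20}.

The contractions are given by the rationality and base point free theorems. They are birational since $K_X+\Theta$ is pseudo-effective. The steps then exist by the following case of \cite[Theorem 1.1]{Bir} and \cite[Theorem 1.6]{HX13}.

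(\ref{term}.1) Let $(Y,B+A)$ be lc, projective and birational over $Z$, with $A,B\geq0$ and $A$ $\q$-Cartier. If $K_Y+B+A\simq0$ over $Z$, then $(Y,B)$ has an lc model over $Z$.

By \cite[3.7]{Bir}, $(X,\Theta)$ has a log minimal model. So by \cite[Theorem 1.7]{HH}, on each component some MMP by extremal rays with scaling of $H$ terminates. Hence $(0,\infty)$ is a finite union of intervals on which the asymptotic order of vanishing of $L_t$ along every divisor over $X$ is affine linear in $t$. By (\ref{neg}.1), the threshold of each nontrivial step is a break point of one of these functions. So there are finitely many steps.
\end{say}

\begin{say}[Proof of Theorem \ref{C}]\label{pfC}
Say that a component of $\bar D$ {\it survives} if $\bar\Phi^m$ does not contract it. By (\ref{neg}.2--3),
$$
\theta_+(E)=
\begin{cases}
\max\{0,-a(E,(\bar D^m)^n,\diff)\}&\mbox{on surviving components,}\\
0&\mbox{on the others.}
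\end{cases}
\eqno{(\ref{pfC}.1)}
$$
This is independent of $H$, since any two minimal models are crepant to each other.

Suppose that $X^*$ exists. By (\ref{cmm}.2), if $D_1$ survives then $\tau(D_1)$ is a component of the conductor of $X^*$. It thus has discrepancy $-1$ on $\bar X^m$, so it survives too. On these components $\tau$ agrees with the gluing involution of $X^*$. By (\ref{cmm}.1) it is a crepant self-map of $((\bar D^m)^n,\diff)$. So $\theta_+$ is invariant.

Conversely, assume that $\theta_+$ is invariant. We modify $X$ outside $U$ so that (\ref{r}.1) applies.

\smallskip
{\it Step 1: $\ex\bar\Phi^m$ is a union of fibers of $\pi$.} Suppose that $D_1$ survives but $D_2=\tau(D_1)$ is contracted by $\bar\phi^i$. Let $\tilde V$ be a common resolution of $(D_1^m)^n$ and $(D_2^{i-1})^n$, identified birationally by $\tau$. Since $\theta_+$ vanishes on $D_2$, all discrepancies of $((D^m_1)^n,\diff)$ are nonnegative. So $K_{\tilde V}$ is the sum of a nef and an effective divisor.

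Take a general complete intersection curve $\gamma$ in a general fiber of $(D_2^{i-1})^n\to\bar Z^i$. It avoids any given subset of codimension 2 and lies in no given divisor. Hence
$$
0\leq K_{\tilde V}\cdot\gamma\leq\bigl(K_{(D_2^{i-1})^n}+\diff\bigr)\cdot\gamma<0,
$$
a contradiction. Thus $\tau$ is a birational involution of $V:=(\bar D^m)^n$.

Apply Lemma \ref{rigid} with $P=K_V+\diff$ and $K_{\tilde V}+\Gamma=q^*P$, on an equivariant resolution. It shows that $\tau$ is crepant. So $\sum_jn^j$ is invariant by (\ref{neg}.3), and the preimage of $\ex\bar\Phi^m$ in $\bar D^n$ is invariant. Therefore $\bar U:=\pi^{-1}(U)$ equals $\bar X\setminus\ex\bar\Phi^m$.

\smallskip
{\it Step 2: a modification of $\bar X$.} Let $p:Y\to\bar X$ and $p':Y\to\bar X^m$ be a common projective log resolution. Write
$$
p'^*(K_{\bar X^m}+\bar\Theta^m)=K_Y+\Lambda^+-\Lambda^-,
$$
where $\Lambda^\pm$ are effective and have no common component. The pair $(Y,\Lambda^++\operatorname{red}\Lambda^-)$ is lc, and $\operatorname{red}\Lambda^-$ is Cartier. So
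$$
\mbox{if $a(F,Y,\Lambda^+)<0$, then the center of $F$ is not in $\supp\Lambda^-$.}
\eqno{(\ref{pfC}.2)}
$$
In particular, a divisor of discrepancy $-1$ for $(Y,\Lambda^+)$ has discrepancy $-1$ on $\bar X^m$, hence on $\bar X$. So its center meets $\bar U$.

Over $\bar U$ we have $K_Y+\Lambda^+=p^*(K_{\bar X}+\bar\Theta)+\Lambda^-$, with $\Lambda^-$ exceptional. Thus, over $\bar U$, the pair $(Y,\Lambda^+)$ has a good minimal model \cite[3.4]{Bir} and its lc model is $\bar U$. By \cite[Theorem 1.1]{HX13}, a dlt pair has a relative good minimal model if it has one over an open set meeting the image of every stratum of its reduced boundary. So $(Y,\Lambda^+)$ has an lc model $(\bar X^\dagger,\bar\Theta^\dagger)$ over $\bar X$.

After pulling back to a common resolution,
$$
K_Y+\Lambda^+\ \geq\ K_{\bar X^\dagger}+\bar\Theta^\dagger\ \geq\ K_Y+\Lambda^+-\Lambda^-.
\eqno{(\ref{pfC}.3)}
$$
The first inequality holds for any lc model. The second follows from the negativity lemma over $\bar X^\dagger$: the right hand side is nef, and the difference pushes forward to the image of $\Lambda^-$. With (\ref{pfC}.2) we get
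$$
a(F,\bar X^\dagger,\bar\Theta^\dagger)\leq a(F,\bar X^m,\bar\Theta^m),\
\mbox{with equality if the left side is $<0$.}
\eqno{(\ref{pfC}.4)}
$$
In particular, every lc center of $\bar X^\dagger$ meets $\bar U$.

\smallskip
{\it Step 3: gluing.} Let $\bar D^\dagger\subset\bar X^\dagger$ be the birational transform of the surviving components, and $V^\dagger$ its normalization. The inequalities (\ref{pfC}.3) can be restricted to each surviving component. Statement (\ref{pfC}.2) also holds on its transform in $Y$, by the same proof. So the analog of (\ref{pfC}.4) holds for the differents, and
$$
\max\{0,-a(E,V^\dagger,\diff)\}=\theta_+(E).
$$
Now $K_{V^\dagger}+\diff$ is ample over $X$, and $\tau$ is a birational involution of $V^\dagger$ over $X$. By Lemma \ref{rigid}, it is regular and preserves the different. Apply Lemma \ref{glue} with conductor $\bar D^\dagger$, $Z=X$ and $Z^0=U$. We get an slc pair $(X^\dagger,\Delta^\dagger)$ with normalization $(\bar X^\dagger,\bar\Theta^\dagger)$, and a projective morphism $X^\dagger\to X$ that is an isomorphism over $U$.

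\smallskip
{\it Step 4: the MMP of $X^\dagger$.} The map $\bar X^\dagger\map\bar X^m$ is a birational contraction taking $\bar\Theta^\dagger$ to $\bar\Theta^m$. By (\ref{pfC}.4) it is a weak lc model. Choose an ample divisor on $X^\dagger$. By Paragraph \ref{term}, the MMP of $\bar X^\dagger$ with scaling of this divisor terminates, and its outcome is crepant to $\bar X^m$.

A divisor has center in the exceptional locus of this MMP iff the inequality (\ref{pfC}.4) is strict for it. So this locus is disjoint from $\bar U$ and contains no log center. By Theorem \ref{B} and (\ref{r}.1), the MMP descends to a map $X^\dagger\map X^*$ that is an open embedding on $U$. Then $X^*$ is a crepant minimal model, and its lc centers meet $\psi(U)$. Finally, a divisor $G\subset X^*\setminus\psi(U)$ has center in $\ex\bar\Phi^m$, so
$$
a(G,X,\Delta)<a(G,\bar X^m,\bar\Theta^m)=a(G,X^*,\Delta^*)\leq0.
$$
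This completes the proof. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{fg}]
Assume that $\theta_+$ is invariant and take $X^*$ as constructed above. The normalizations of $X$ and $X^*$ have the same log canonical ring. Every component of the double locus of $X^*$ meets $\psi(U)$. As in the proof that (1) implies (4) in Paragraph \ref{pfB}, the log canonical rings of $X$ and $X^*$ agree in positive degrees. The log canonical class of an slc pair is semiample if its pull-back to the normalization is \cite[Theorem 2]{HX16}. Applied to $X^*$, this gives finite generation.

Since $\bar L^m_0$ is semiample, (\ref{neg}.2) holds for $t=0$, so $\theta_0=\theta_+$. In the big case, the proof that (4) implies (3) works for $s=0$ and gives the converse. \qed
\end{say}

The construction for Theorem \ref{D} uses the description of flips by $\Gm$-quotients, as in \cite{Tha, Wlo}. We build a birational cobordism between $V$ and $V'$, and attach $V$ to it as a boundary divisor.

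\begin{say}[Proof of Theorem \ref{D}]\label{pfD}
Fix a nonzero rational top form $\omega$ on $T$ and use it to define the canonical divisors of all birational models. Choose $r>0$ such that $P:=r(K_V+B)$ and $P':=r(K_{V'}+B')$ are Cartier, and the section algebras of $-P$ and $P'$ over $T$ are generated in degree 1. Pull $P$ and $P'$ back to a common log resolution $\tilde V$. Then $P\geq P'$ by \cite[Lemma 14]{AK}. Set
$$
\tilde\cA:=\textstyle\bigoplus_{k\in{\mathbb Z}}\cO_{\tilde V}\bigl(\min\{kP,kP'\}\bigr)x^k,
$$
and let $\cA$ be its push-forward to $T$. Thus $\cA_k=g'_*\cO(kP')x^k$ for $k\geq0$ and $\cA_k=g_*\cO(kP)x^k$ for $k\leq0$. Both algebras are generated in degrees $\pm1$, and $\cA_{\pm1}$ generates $\tilde\cA_{\pm1}$. So
$$
\tilde C:=\spec_{\tilde V}\tilde\cA\longrightarrow C:=\spec_T\cA
$$
is proper and birational.

Write $P=r(K_{\tilde V}+\sum b_j(z_j=0))$ in local coordinates $z_1,\dots,z_d$ on $\tilde V$, so $b_j\leq1$. For suitable local generators $u$ of $\tilde\cA_1$ and $v$ of $\tilde\cA_{-1}$, the variety $\tilde C$ has equation $uv=\prod z_j^{c_j}$ with $c_j\geq0$. Hence $\tilde C$ and $C$ are normal. Consider the form
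$$
\Omega:=x^{-1}\Bigl(\omega\wedge\frac{dx}{x}\Bigr)^{\otimes r}
=(\mbox{unit})\cdot v\prod_j z_j^{r(1-b_j)}\Bigl(\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_d}{z_d}\wedge\frac{dv}{v}\Bigr)^{\otimes r}.
$$
It has poles of order at most $r$ along every divisor over $C$. So, for $\Delta_C:=-\frac1r\operatorname{div}\Omega$, we have $r(K_C+\Delta_C)\sim0$, and all discrepancies of $(C,\Delta_C)$ are $\geq-1$.

Let $C^\pm\subset C$ be the open set where $\cA_{\pm1}$ does not vanish. Then $C^-$ is a $\Gm$-torsor over $V$, and $C^+$ is one over $V'$. If $h$ is a local generator of $\cO_V(P)$, then $hx$ is a unit on $C^-$ and $\Omega=(hx)^{-1}h(\omega\wedge dx/x)^{\otimes r}$. So $\Delta_C|_{C^-}$ is the pull-back of $B$. In the same way, $\Delta_C|_{C^+}$ is the pull-back of $B'$. The complement of $C^-\cup C^+$ embeds as a nowhere dense subset of $T$, so it has codimension $\geq2$ in $C$. Thus $\Delta_C$ is effective and $(C,\Delta_C)$ is lc.

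Put $\cR:=\cA[y]$ with $\deg y=-1$, and set
$$
Z:=\spec_T\cR_0,\qquad X:=\proj_Z\textstyle\bigoplus_{k\geq0}\cR_{-k},\qquad X':=\proj_Z\bigoplus_{k\geq0}\cR_{k}.
$$
These are normal, and $X,X'$ are projective and birational over $Z$. Since $\cR$ is generated in degrees $\pm1$, we have $\Gm$-torsors
$$
(C^-\times\A^1)\cup(C\times\Gm)\to X\qquad\mbox{and}\qquad C^+\times\A^1\to X'.
$$
The invariant lc boundary $(y=0)+\Delta_C\times\A^1$ descends to lc boundaries $D+\Delta$ and $D'+\Delta'$. The $r$th log canonical sheaf of $C\times\A^1$ is generated by $\Omega\otimes(dy/y)^{\otimes r}$, which has degree $-1$. Hence $r(K_X+D+\Delta)$ corresponds to $\cO_X(-1)$, and $r(K_{X'}+D'+\Delta')$ to $\cO_{X'}(1)$. This gives (\ref{step}.2).

Now $Z$ is the relative affine cone over $(V',P')$, with vertex section $T$. The variety $X'$ is the corresponding line bundle over $V'$, with zero section $D'$. The map $X'\to Z$ is an isomorphism outside $D'$ and equals $g'$ on $D'$. So it contracts no divisor. Also $X'\setminus D'=C^+\subset C=X\setminus D$ as pairs, and $D'$ is the transform of $D$. So we have an MMP step.

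Finally, $D$ is the zero section of the line bundle $(C^-\times\A^1)/\Gm$ over $V$. This bundle is open in $X$, and $\Delta$ restricts on it to the pull-back of $B$. Thus $(D,\diff\Delta)=(V,B)$, and likewise $(D',\diff\Delta')=(V',B')$. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{sharp}]
(1) Let $(V',B')$ be the restriction of one of the steps in question. On a common resolution put $M:=(K_{V^+}+B^+)-(K_{V'}+B')$. Since $V^+\to T$ is small and $g'_*B'\leq g_*B$, the negativity lemma over $V^+$ gives $M\geq0$. The support of $M$ lies over $T_0$.

Suppose that no log center of $(V^+,B^+)$ lies over $T_0$. For a prime divisor $G\subset V'$ over $T_0$ we get
$$
0\leq a(G,V^+,B^+)\leq a(G,V',B')\leq0.
$$
So $M$ is exceptional over $V'$. It is also nef over $V'$, hence $M=0$. Both log canonical classes are ample over $T$, so $(V',B')=(V^+,B^+)$.

Conversely, let $E$ lie over $T_0$, with $a(E,V^+,B^+)<0$. Take a $\q$-factorial crepant model $(\hat V,\hat B)$ of $(V^+,B^+)$, with $\hat B\geq0$, on which $E$ appears \cite[1.38]{Kol13}. For small rational $\epsilon>0$, the pair $(\hat V,\hat B-\epsilon E)$ has an lc model $(V',B')$ over $V^+$ by (\ref{term}.1). Here $V'$ is the relative ample model of $-E$, so it is independent of $\epsilon$. Hence $K_{V'}+B'$ is ample over $T$ for small $\epsilon$.

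We get a sub-MMP step $(V,B)\map(V',B')$ that is an isomorphism outside $T_0$. It is not an MMP step, as $a(E,V',B')>a(E,V^+,B^+)$. Realize it by Theorem \ref{D}. By (\ref{neg}.3), $D\cap\ex\phi$ lies over $T_0$.

(2) By \cite[1.4.3]{BCHM} there is a $\q$-factorial projective model $h:V'\to V$ extracting exactly the exceptional divisors of negative discrepancy. Write $K_{V'}+\tilde B=h^*(K_V+B)$. Since $V$ is $\q$-factorial, there is an effective exceptional divisor $F$ with $-F$ ample over $V$. For small rational $\epsilon>0$ put
$$
B'_1:=\tilde B-\epsilon F,\qquad B'_2:=\tilde B-\epsilon F-\epsilon^2E_0.
$$
Both diagrams $(V,B)\to V\leftarrow(V',B'_j)$ are sub-MMP steps. Let $X_j\to Z_j$ be their realizations from Paragraph \ref{pfD}.

Glue $X_1$ and $X_2$ along $V$. Near $V$, the result $(X,\Delta)$ is locally the product of $(V,B)$ with a node, so it is slc. It is proper over $S:=Z_1\cup_VZ_2$, and $H:=-(K_X+\Delta)$ is ample. The MMP of the normalization has one step, with $t_1=1$ and $t_2=0$. Every divisor with $b(E)>0$ lies on $V'$. By (\ref{neg}.2--3), the mobile different coming from $X_j$ is given by the coefficients of $t\tilde B+(1-t)B'_j$. These two divisors differ exactly at $E_0$. \qed
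\end{say}

\end{document}
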